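\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Or}{\mathsf{O}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Fl}{\mathsf{Fl}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fkG}{\mathfrak{G}}
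\newcommand{\iG}{\mathfrak{G}^{\mathsf{O}}}
\newcommand{\iX}{X^{\mathsf{O}}}
\newcommand{\iMX}{M\hspace{-0.2mm}X^{\mathsf{O}}}
\newcommand{\GQ}{G\hspace{-0.2mm}Q}
\newcommand{\GO}{G\hspace{-0.2mm}Q^{\mathsf{O}}}
\newcommand{\ellhat}{\hat\ell}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{A $K$-theoretic Brion formula and the Grothendieck expansion\\ of orthogonal orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A formula of Brion expands the cohomology class of an orbit closure of a spherical subgroup in a flag variety in the Schubert basis. We extend this formula to $K$-theory. For every spherical subgroup of every complex reductive group, we give a cancellation-free rule for the $K$-class of the normalization of an orbit closure. The rule counts walks on orbits equipped with equivariant local systems. For the orthogonal group we also treat the closures that are not normal, and so obtain the Grothendieck expansion of every orthogonal Grothendieck polynomial in terms of clans. This solves a problem of Marberg and Pawlowski. We deduce that the stable limits of these polynomials are finite combinations of $K$-theoretic Schur $Q$-functions, and we show that neither expansion is nonnegative in general.
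\end{abstract}

\section{Introduction}

This paper computes Schubert expansions in $K$-theory for the orbit closures of spherical subgroups in flag varieties. We first recall what happens in cohomology.

Let $G$ be a connected reductive complex group with opposite Borel subgroups $B$, $B^-$ and Weyl group $W$. Put $X=G/B$, and let $X_w=\overline{B^-wB/B}$ be the Schubert variety of codimension $\ell(w)$. Each simple reflection $s$ gives a $\PP^1$-bundle $\pi_s:X\to G/P_s$. A closed subgroup $H\subseteq G$, not necessarily connected, is \emph{spherical} if it has finitely many orbits on $X$.

If $V$ is an $H$-orbit, then $\pi_s^{-1}\pi_s(V)$ contains a dense orbit $V^+$. When $V\neq V^+$, draw an edge labeled $s$ from $V^+$ to $V$, and call it \emph{double} if $\pi_s$ is two-to-one on $V$.

\begin{theorem}[Brion \cite{Brion2001}]\label{brion-thm}
The cohomology class of $\overline V$ is $\sum_w 2^{\kappa(w)}[X_w]$. Here $w$ runs over the elements obtained by multiplying the labels along a path from the open orbit to $V$, and $\kappa(w)$ is the number of double edges in such a path.
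\end{theorem}

If no double edge occurs, then $\overline V$ degenerates to a reduced union of Schubert varieties \cite{Brion2001,Brion2003}, and Knutson \cite{Knutson} computes its $K$-class by M\"obius inversion. This method does not apply when there are double edges. Wyser and Yong \cite[\S2.2]{WyserYong} showed that the recursion behind Theorem~\ref{brion-thm} also fails: a Demazure operator need not take the $K$-class of one orbit closure to that of another. We repair the recursion by enlarging the set of vertices.

A \emph{marked orbit} is a pair $\gamma=(V,\cL)$ in which $V=Hp$ is an orbit and $\cL$ is an irreducible $H$-equivariant local system on $V$. Equivalently, $\cL$ is a character of the finite abelian group $H_p/H_p^\circ$. Call $s$ an \emph{ascent} of $\gamma$ if $V=V^+$ and $\cL$ is the restriction of $\pi_s^*\cL'$ for an equivariant local system $\cL'$ on $\pi_s(V)$. Such an $\cL'$ is unique. Define an operator $U_s$, acting on the right of the free abelian group on the marked orbits, by
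\begin{equation}\label{U-eq}
\gamma\, U_s=\begin{cases}\sum_{V'}\,(V',\pi_s^*\cL'|_{V'})&\text{if $s$ is an ascent of $\gamma$,}\\ \gamma&\text{otherwise,}\end{cases}
\end{equation}
where $V'$ runs over the orbits in $\pi_s^{-1}\pi_s(V)$ other than $V$. Let $\be$ be the sum of all marked orbits whose underlying orbit is open, and write $\langle\,\cdot\,,\gamma\rangle$ for the coefficient of $\gamma$. Our first main result is the following.

\begin{theorem}\label{main-thm1}
If $w=t_1\cdots t_l$ is a reduced word, then $\be U_w:=\be U_{t_1}\cdots U_{t_l}$ depends only on $w$. If $V$ is any $H$-orbit and $\nu:Y\to\overline V$ is the normalization, then
\[
[\nu_*\cO_Y]=\sum_{w\in W}(-1)^{\ell(w)-\codim V}\,\bigl\langle \be U_w,(V,\mathrm{triv})\bigr\rangle\,[\cO_{X_w}]\quad\text{in }K(X).
\]
In particular, this is the Schubert expansion of $[\cO_{\overline V}]$ whenever $\overline V$ is normal.
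\end{theorem}

The number $\langle \be U_w,(V,\mathrm{triv})\rangle$ counts walks, so the formula has no cancellation. It gives a combinatorial meaning to coefficients whose signs are predicted, for varieties with rational singularities, by Brion's positivity theorem \cite{Brion2002}. It also gives a positive rule in all Lie types for a family of structure constants of $K(G/B)$; see Corollary~\ref{lr-cor}. The operators \eqref{U-eq} are modeled on the Hecke algebra modules of Lusztig and Vogan \cite{LV} and Mars and Springer \cite{MarsSpringer}, although we use no results about those modules.

Now let $H$ be the orthogonal group $\Or_n$, acting on the variety $\Fl_n$ of complete flags in $\CC^n$. The orbit closures $\iX_z$ are indexed by the set $I_n$ of involutions in $S_n$, and many of them are not normal. Write $\ellhat(z)$ for the codimension of $\iX_z$. Marberg and Pawlowski \cite{MP} showed that the $K$-class of $\iX_z$ has a canonical representative $\iG_z=\iG_{z\times1}\in\ZZ[\beta][x_1,x_2,\dots]$, the \emph{orthogonal Grothendieck polynomial}. Define integers $g_z(w)$ by expanding in ordinary Grothendieck polynomials:
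\begin{equation}\label{g-eq}
\iG_z=\sum_w g_z(w)\,\beta^{\ell(w)-\ellhat(z)}\,\fkG_w .
\end{equation}
They asked for a description of this expansion, and whether it is nonnegative \cite[Problem 5.1]{MP}.

The closest earlier work concerns involutions that are \emph{vexillary}, that is, $2143$-avoiding. For these, $\iG_z$ is a Pfaffian \cite{MP}, and Marberg and Scrimshaw \cite{MS} deduced from \cite{Brion2002} that $g_z\geq0$. Marberg and Wen \cite{MW} found $g_z$ for the quasi-dominant vexillary involutions, and list the general vexillary case as open.

Our answer uses clans. A \emph{clan} of length $n$ is an involution $z\in I_n$ with a sign attached to each fixed point. We write it as a string in which the two ends of a cycle carry equal numbers, such as $12{-}{+}12$. If $\gamma$ is a clan with underlying involution $z$ and $s_k=(k,k+1)$, then $\gamma*s_k$ is defined as follows.
\begin{itemize}
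\item If $z(k)>z(k+1)$, or if $k$ and $k+1$ carry equal signs, then $\gamma*s_k=\gamma$.
\item If $k$ and $k+1$ carry opposite signs, then join them into a cycle.
\item In all other cases, interchange the entries in positions $k$ and $k+1$.
\end{itemize}
Define $\gamma*w$ by applying the letters of a reduced word for $w$ from left to right. Let $\gamma^\pm(i)$ be the number of signs $\pm$ among the first $i$ positions plus the number of cycles contained in these positions. Write $\gamma\leq\delta$ if the underlying involutions are so related in Bruhat order and $\gamma^\pm(i)\geq\delta^\pm(i)$ for both signs and all $i$. Finally, let $\gamma_z$ be the clan on $z$ whose signs read $+,-,+,\dots$ from left to right. Regard each $\epsilon\in\{\pm\}^n$ as a clan on the identity.

\begin{theorem}\label{main-thm2}
Let $z\in I_n$. Then $g_z(w)=0$ unless $w\in S_{n+1}$, and for $w\in S_n$ one has
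\begin{equation}\label{general-eq}
g_z(w)=\sum_{y\in I_n,\ y\geq z}(-1)^{\ellhat(y)-\ellhat(z)}\,\bigl|\{\epsilon\in\{\pm\}^n:\gamma_y\leq\epsilon*w\}\bigr|.
\end{equation}
If $\iX_z$ is normal, as it is when $z$ is vexillary, then
\begin{equation}\label{normal-eq}
g_z(w)=\bigl|\{\epsilon\in\{\pm\}^n:\epsilon*w=\gamma_z\}\bigr|.
\end{equation}
\end{theorem}

Applying the theorem to $z\times1\in I_{n+1}$ gives every coefficient in \eqref{g-eq}. Clans usually index the orbits of $\GL_m\times\GL_{n-m}$. Here they also index the marked orbits of $\Or_n$, a coincidence that reflects Vogan's duality \cite{Vogan} between $\GL_n(\mathbb R)$ and the unitary groups.

We next consider stable limits. Write $G_w=\lim_m\fkG_{1^m\times w}$ for the stable Grothendieck polynomial \cite{FK}, and $\GQ_\lambda$ for the $K$-theoretic Schur $Q$-function of a strict partition \cite{IN}.

\begin{theorem}\label{main-thm3}
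For all $z\in I_n$ and $m\geq1$ one has
\[
\iG_{1^m\times z}=\sum_{u\in S_{n+2}}g_{1\times z}(u)\,\beta^{\ell(u)-\ellhat(z)}\,\fkG_{1^{m-1}\times u}.
\]
Hence $\GO_z:=\lim_m\iG_{1^m\times z}$ exists and equals $\sum_u g_{1\times z}(u)\beta^{\ell(u)-\ellhat(z)}G_u$. It is a $\ZZ[\beta]$-linear combination of the finitely many functions $\GQ_\lambda$ with $\lambda_1\leq n$.
\end{theorem}

For vexillary $z$, the limit was found in \cite{MP}, and shift invariance of the expansion was proved in \cite{MW}. Convergence in general is \cite[Problem 5.3]{MP}, while \cite[Problem 5.4]{MP} asks whether the $\GQ$-expansion is finite and nonnegative. Both positivity questions have negative answers, so the signs in \eqref{general-eq} cannot be removed.

\begin{theorem}\label{main-thm4}
Let $z=351624$. Then $g_z(z)=-2$, and $\GO_z$ is not an $\NN[\beta]$-linear combination of the functions $\GQ_\lambda$.
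\end{theorem}

After the preliminaries in Section~\ref{prelim-sect}, we prove Theorem~\ref{main-thm1} in Section~\ref{sph-sect}, Theorem~\ref{main-thm2} in Section~\ref{orth-sect}, and the last two theorems in Section~\ref{stable-sect}. The arguments need two auxiliary geometric facts, Propositions~\ref{rational-prop} and~\ref{reduced-prop}. We prove both by the kind of descending induction that Seshadri \cite{Seshadri} used for Schubert varieties and Brion \cite{Brion2001} adapted to multiplicity-free orbit closures. Section~\ref{open-sect} records what remains open.

\section{Preliminaries}\label{prelim-sect}

This section collects the known results that we use. All schemes are over $\CC$, and $[Z]$ denotes the $K$-class of the structure sheaf of a closed subscheme $Z$.

\subsection{Demazure operators}

The \emph{Demazure operator} $D_s=\pi_s^*R\pi_{s*}$ on $K(X)$ sends $[X_w]$ to $[X_{ws}]$ if $ws<w$ and fixes $[X_w]$ otherwise. Let $c_w:K(X)\to\ZZ$ extract the coefficient of $[X_w]$. Then $c_1$ is the generic rank, and
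\begin{equation}\label{coeff-eq}
c_{ws}(\xi)=c_w(D_s\xi)-c_w(\xi)\qquad\text{whenever }ws>w.
\end{equation}

Call a closed subset of $X$ \emph{$s$-saturated} if it is a union of fibers of $\pi_s$. The groups $P_s$ and $B$ generate $G$, so only $\varnothing$ and $X$ are $s$-saturated for every $s$.

\begin{lemma}\label{sat-lem}
If $\cN$ is a coherent sheaf on $X$ with $\pi_{s*}\cN=0$, then its support is $s$-saturated.
\end{lemma}

\begin{proof}
Suppose an irreducible component $C$ of the support is not $s$-saturated. Then $C$ is finite over a dense open subset of $\pi_s(C)$. The sections of $\cN$ supported in $C$ form a subsheaf whose support is all of $C$, and this subsheaf has nonzero direct image.
\end{proof}

The next statement follows by applying \cite[Theorem 7.1]{Kollar} to a resolution of $Z$.

\begin{theorem}[Koll\'ar]\label{kollar-thm}
Let $g:Z\to Y$ be a surjective morphism of irreducible projective varieties with rational singularities. If its general fiber is a point or $\PP^1$, then $Rg_*\cO_Z=\cO_Y$.
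\end{theorem}

\subsection{Orthogonal orbits}\label{orbit-sect}

Fix a nondegenerate symmetric bilinear form $\alpha$ on $\CC^n$. On $\Fl_n$ we abbreviate $\pi_{s_k}$, $D_{s_k}$, $U_{s_k}$ to $\pi_k$, $D_k$, $U_k$. For $z\in I_n$ let $r_z(i,j)=|\{a\leq i:z(a)\leq j\}|$, so that $y\geq z$ in Bruhat order exactly when $r_y\leq r_z$. The following description of the orbits can be found in \cite{RS,WyserDeg}.

The orbit $V_z$ consists of the flags $E_\bullet$ with $\rank(\alpha|_{E_i\times E_j})=r_z(i,j)$ for all $i,j$. These are the flags $E_i=\langle e_1,\dots,e_i\rangle$ that come from a basis whose Gram matrix is the permutation matrix of $z$. The closure of $V_z$ is $\iX_z=\bigcup_{y\geq z}V_y$.

When $z(k)<z(k+1)$, put $z*s_k=zs_k$ if $z$ fixes both $k$ and $k+1$, and put $z*s_k=s_kzs_k$ otherwise. The \emph{$k$-pairs} $\{z,z*s_k\}$ partition $I_n$, and
\[
\pi_k^{-1}\pi_k(V_z)=V_z\sqcup V_{z*s_k}.
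\]
The orbit $V_{z*s_k}$ meets each fiber over $\pi_k(V_z)$ in two points if $z$ fixes $k$ and $k+1$, and in one point otherwise.

Let $\iMX_z$ be the variety of symmetric $n\times n$ matrices whose upper left $i\times j$ corners have rank at most $r_z(i,j)$. The diagonal torus $T$ acts by $A\mapsto tAt$, so $[\iMX_z]$ is an element of $R(T)=\ZZ[a_1^{\pm1},\dots,a_n^{\pm1}]$. To obtain $\iG_z$, set $a_i=1+\beta x_i$ in this class and divide by $(-\beta)^{\ellhat(z)}$. At $\beta=-1$ the result represents $[\iX_z]$ \cite[Theorem 2.19]{MP}. Likewise $\fkG_w$ represents $[X_w]$ for $w\in S_n$, and maps to zero in $K(\Fl_n)$ for $w\notin S_n$. Therefore
\begin{equation}\label{gc-eq}
g_z(w)=(-1)^{\ell(w)-\ellhat(z)}\,c_w[\iX_z]\qquad\text{for $z\in I_n$ and $w\in S_n$.}
\end{equation}

\subsection{Clans}

The operation $*$ and the order $\leq$ on clans have the following geometric meaning.

\begin{theorem}[See \cite{Yamamoto,WyserClans}]\label{clan-thm}
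The clans of length $n$ with $\gamma^+(n)=m$ index the orbits $Q_\gamma$ of $\GL_m\times\GL_{n-m}$ on $\Fl_n$. One has $Q_\gamma\subseteq\overline{Q_\delta}$ if and only if $\gamma\leq\delta$, and $Q_{\gamma*s_k}$ is the dense orbit in $\pi_k^{-1}\pi_k(Q_\gamma)$.
\end{theorem}

In particular $\gamma\leq\gamma*s_k$. Since the closure of $Q_{\gamma*s_k}$ is $\pi_k^{-1}\pi_k(\overline{Q_\gamma})$, we also have
\begin{equation}\label{lift-eq}
\delta\leq\gamma*s_k\quad\Longleftrightarrow\quad\delta'\leq\gamma\text{ for some $\delta'$ with }\delta'*s_k=\delta*s_k.
\end{equation}

\section{Spherical orbit closures}\label{sph-sect}

In this section $H\subseteq G$ is any spherical subgroup. We attach a coherent sheaf to each marked orbit, compute the action of the Demazure operators on these sheaves, and deduce Theorem~\ref{main-thm1}.

\subsection{Finite covers}

Let $V=Hp$ be an orbit. The stabilizer $H_p$ lies in a Borel subgroup. Its intersection with the unipotent radical is connected, so $A_p:=H_p/H_p^\circ$ is abelian. For each group $L$ with $H_p^\circ\subseteq L\subseteq H_p$, let
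\[
\nu_L:Y_L\to\overline V\subseteq X
\]
be the normalization of $\overline V$ in the finite cover $H/L\to V$. The scheme $Y_L$ is normal and projective, though possibly disconnected.

Fix a simple reflection $s$ and put $\pi=\pi_s$ and $J=H_{\pi(p)}$. The group $J$ has finitely many orbits on the fiber $F\cong\PP^1$ through $p$. One of them, $F^+$, is open, and $J^\circ$ is transitive on $F^+$ since $F^+$ is irreducible. Choose $p^+\in F^+$, taking $p^+=p$ if $p\in F^+$. Then $V^+=Hp^+$, and the map $A_{p^+}\to J/J^\circ$ is surjective. Pulling back local systems from $\pi(V)$ amounts to restricting characters of $J/J^\circ$ to $A_p$ or $A_{p^+}$. This shows that $\cL'$ in \eqref{U-eq} is unique.

Given $L$, put $L'=LJ^\circ$ and $L^+=L'\cap H_{p^+}$. Let $Y'_L$ be the normalization of $\pi(\overline V)$ in $H/L'$. We need two observations.
\begin{itemize}
\item[(i)] \emph{The $\PP^1$-bundle $Y'_L\times_{G/P_s}X$ over $Y'_L$ is isomorphic to $Y_{L^+}$.} Indeed, it is normal and finite over the closure of $V^+$. The preimage of $V^+$ in it is dense, and equals $H\times^{L'}F^+=H/L^+$.
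\item[(ii)] \emph{The map $H/L\to H/L'$ extends to a morphism $g:Y_L\to Y'_L$ that is bijective on components and whose general fiber is a point or $\PP^1$.} The extension exists by the universal property of normalization. The fiber $L'/L$ has dimension at most one and is homogeneous under the connected linear algebraic group $J^\circ$, so it is a point or a rational curve.
\end{itemize}

The case $L=H_p$ of the next statement appears as a question in the introduction to the preprint version of \cite{Brion2001}. We need it for all $L$, and the covers are what allow the induction to close.

\begin{proposition}\label{rational-prop}
Each $Y_L$ has rational singularities.
\end{proposition}

\begin{proof}
We use induction on the pair $(\codim V,\,[H_p:L])$ in lexicographic order. Let $Z\to Y_L$ be a projective resolution, and let $f:Z\to X$ be its composite with $\nu_L$. Put $\cN=\bigoplus_{i>0}R^if_*\cO_Z$. Since $\nu_L$ is finite, the support of $\cN$ is the image of the locus where $Y_L$ does not have rational singularities. This support is not all of $X$. It is therefore enough to show that it is $s$-saturated for each $s$.

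If $V=V^+$ and $L=L^+$, then this follows from (i). Otherwise, either $V^+$ has smaller codimension than $V$, or $V^+=V$ and $L^+\supsetneq L$. By induction $Y_{L^+}$ has rational singularities, and by (i) so does $Y'_L$. Apply Theorem~\ref{kollar-thm} to each component of $Z\to Y'_L$, using (ii). As $Y'_L$ is finite over $G/P_s$, we get $R^i(\pi f)_*\cO_Z=0$ for $i>0$.

The fibers of $\pi$ are curves, so the Leray spectral sequence gives a surjection $R^i(\pi f)_*\cO_Z\to\pi_*R^if_*\cO_Z$. Thus $\pi_*\cN=0$, and Lemma~\ref{sat-lem} applies.
\end{proof}

\subsection{The Schubert expansion}

Take $L=H_p^\circ$. The group $A_p$ acts on $H/L$ by right translation, and hence acts on $Y_L$ over $X$.

\begin{definition}
For a marked orbit $\gamma=(V,\chi)$, where $\chi$ is a character of $A_p$, let $\cP_\gamma$ be the summand of $\nu_{L*}\cO_{Y_L}$ consisting of the functions with $f(ya)=\chi(a)^{-1}f(y)$ for $a\in A_p$. Put $d(\gamma)=\codim V$.
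\end{definition}

The sheaf $\cP_\gamma$ is supported on $\overline V$ and is a line bundle on $V$. If $\chi$ is trivial, then it is the direct image of the structure sheaf of the normalization of $\overline V$. Write $\delta\xrightarrow{s}\gamma$ if $s$ is an ascent of $\delta$ and $\gamma$ occurs in $\delta U_s$. In that case $d(\gamma)=d(\delta)+1$.

\begin{proposition}\label{demazure-prop}
If $s$ is an ascent of $\gamma$, then $D_s[\cP_\gamma]=[\cP_\gamma]$. Otherwise
\[
D_s[\cP_\gamma]=\sum_{\delta\xrightarrow{s}\gamma}[\cP_\delta].
\]
\end{proposition}

\begin{proof}
With $L=H_p^\circ$ we have $L'=J^\circ$ and $H_{p^+}/L^+\cong J/J^\circ$. Both $Y_L$ and $Y'_L$ have rational singularities, by Proposition~\ref{rational-prop} and (i). Hence $Rg_*\cO_{Y_L}=\cO_{Y'_L}$ by (ii) and Theorem~\ref{kollar-thm}. Flat base change and (i) now give
\[
\pi^*R\pi_*\bigl(\nu_{L*}\cO_{Y_L}\bigr)\cong\nu_{L^+*}\cO_{Y_{L^+}}=\bigoplus_\psi\cP_{(V^+,\psi)},
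\]
where $\psi$ runs over the characters of $J/J^\circ$. The map $g$ is equivariant for the homomorphism $A_p\to J/J^\circ$. Taking isotypic parts, we see that $D_s[\cP_{(V,\chi)}]$ is the sum of the classes $[\cP_{(V^+,\psi)}]$ over those $\psi$ that restrict to $\chi$ on $A_p$.

If $V\neq V^+$, then this is the stated sum. If $V=V^+$, then there is one such $\psi$ when $s$ is an ascent of $\gamma$. There is none otherwise, and then the stated sum is also empty.
\end{proof}

Theorem~\ref{main-thm1} is the case of a trivial local system in the following result.

\begin{theorem}\label{P-thm}
The element $\be U_w$ does not depend on the choice of reduced word, and every marked orbit $\gamma$ satisfies
\[
[\cP_\gamma]=\sum_{w\in W}(-1)^{\ell(w)-d(\gamma)}\langle\be U_w,\gamma\rangle\,[X_w].
\]
\end{theorem}

\begin{proof}
Put $\mathbf n_w=\sum_\gamma(-1)^{\ell(w)-d(\gamma)}c_w[\cP_\gamma]\,\gamma$. Since $c_1$ is the generic rank, $\mathbf n_1=\be$. Suppose $ws>w$, and combine \eqref{coeff-eq} with Proposition~\ref{demazure-prop}. We find that $\langle\mathbf n_{ws},\gamma\rangle=0$ if $s$ is an ascent of $\gamma$, and that otherwise
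\[
\langle\mathbf n_{ws},\gamma\rangle=\langle\mathbf n_w,\gamma\rangle+\sum_{\delta\xrightarrow{s}\gamma}\langle\mathbf n_w,\delta\rangle.
\]
This says that $\mathbf n_{ws}=\mathbf n_wU_s$, so both claims follow by induction on length.
\end{proof}

\begin{example}
Let $G=\mathsf{SL}_2$ and let $H$ be a maximal torus. The marked orbits are the points $0$ and $\infty$, together with two markings $\mathrm{triv}$ and $\mathrm{sgn}$ of the open orbit. We have $\be=(\mathrm{triv})+(\mathrm{sgn})$ and $\be U_s=(0)+(\infty)+(\mathrm{sgn})$. The theorem gives $[\cP_{\mathrm{sgn}}]=1-[X_s]$, in agreement with $\cP_{\mathrm{sgn}}\cong\cO(-1)$.
\end{example}

\begin{example}
For $\Sp_n\subset\GL_n$ all stabilizers are connected. Then \eqref{U-eq} is the $0$-Hecke action on fixed-point-free involutions used in \cite{MP}, and Theorem~\ref{main-thm1} gives the sum over Hecke atoms in \cite[Theorem 3.12]{MP}.
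\end{example}

\subsection{Structure constants}

Wyser \cite{WyserLevi} observed that Theorem~\ref{brion-thm} computes Schubert structure constants whenever a Richardson variety is stable under a spherical subgroup; see also \cite{CFXY}. The same idea now works in $K$-theory.

Let $P,P'\supseteq B^-$ be parabolic subgroups such that $B$ has finitely many orbits on $G/P\times G/P'$. Such pairs are classified in \cite{Stembridge}, and they include all pairs of cominuscule parabolic subgroups. Let $w_0\in W$ be the longest element. The group $H=P\cap w_0P'w_0^{-1}$ is spherical, because $G/H$ embeds in $G/P\times G/P'$.

\begin{corollary}\label{lr-cor}
Suppose $X_u$ is $P$-stable, $X_v$ is $P'$-stable, and $X_u\cap w_0X_v$ is nonempty. Then this intersection has a dense $H$-orbit $V$, and
\[
[X_u][X_v]=\sum_{w\in W}(-1)^{\ell(w)-\ell(u)-\ell(v)}\bigl\langle\be U_w,(V,\mathrm{triv})\bigr\rangle\,[X_w].
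\]
\end{corollary}

\begin{proof}
The Richardson variety $X_u\cap w_0X_v$ is irreducible and normal, has codimension $\ell(u)+\ell(v)$, and has class $[X_u][X_v]$ \cite[\S4.1]{BrionLectures}. It is $H$-stable, so it is an orbit closure and Theorem~\ref{main-thm1} applies.
\end{proof}

\section{Orthogonal Grothendieck polynomials}\label{orth-sect}

From now on $H=\Or_n$ and $X=\Fl_n$. We first identify the marked orbits with clans. The rest of the section expresses $[\iX_z]$ in terms of the classes $[\cP_\gamma]$. The difficulty is that $D_k[\iX_z]$ need not be the class of an orbit closure. We avoid it by working with a larger family of unions of orbit closures.

\subsection{Local systems and clans}

Let $p\in V_z$ be the flag of a basis $e_1,\dots,e_n$ with Gram matrix $z$. An element of $H_p$ is triangular in this basis. Its diagonal entries satisfy $a_ia_{z(i)}=1$, by the uniqueness of the monomial matrix in the Bruhat decomposition. Conversely, every diagonal matrix with this property lies in $H_p$. The unipotent part of $H_p$ is connected, so $A_p=\{\pm1\}^{\Fix(z)}$, represented by the sign changes of the vectors $e_i$ with $z(i)=i$.

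The characters of $A_p$ are the products $\prod_{i\in S}a_i$ for $S\subseteq\Fix(z)$. We identify the marked orbit given by $(z,S)$ with the clan obtained from $\gamma_z$ by reversing the signs in the positions $S$. Thus $(V_z,\mathrm{triv})=\gamma_z$ and $\be=\sum_{\epsilon\in\{\pm\}^n}\epsilon$.

\begin{proposition}\label{clan-prop}
One has $\gamma U_k=\gamma*s_k$ for every clan $\gamma$. Moreover, $s_k$ is an ascent of $\gamma$ if and only if $\gamma*s_k\neq\gamma$.
\end{proposition}

\begin{proof}
Let $\gamma$ correspond to $(z,S)$. If $z(k)>z(k+1)$, then $V_z\neq V_z^+$ and both sides equal $\gamma$. Assume $z(k)<z(k+1)$, and use the notation of Section~\ref{sph-sect}. The kernel of $A_p\to J/J^\circ$ is the Galois group of the connected cover $J^\circ/H_p^\circ\to F^+$.

Suppose $z$ does not fix both $k$ and $k+1$. Then $F^+$ is an affine line, so the kernel is trivial and $s_k$ is an ascent. The remaining point of $F$ is obtained by interchanging $e_k$ and $e_{k+1}$. The sign changes representing $A_p$ stabilize both flags, so $\gamma U_k$ corresponds to $(s_kzs_k,s_kS)$. This is $\gamma*s_k$.

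Suppose instead that $z$ fixes $k$ and $k+1$. The group $J^\circ$ contains the group $\SO_2$ of the plane $\langle e_k,e_{k+1}\rangle$, which acts transitively on $F^+$ with stabilizer $\{\pm1\}$. It is then transitive on the connected cover $J^\circ/H_p^\circ$ as well. So the kernel is generated by the simultaneous sign change of $e_k$ and $e_{k+1}$. Thus $s_k$ is an ascent exactly when $S$ contains both or neither of $k$ and $k+1$, that is, when $\gamma$ has opposite signs in these positions. A point of $F\setminus F^+$ is obtained by replacing $e_k,e_{k+1}$ by two isotropic vectors in their span. In the ascent case $\gamma U_k$ therefore corresponds to $(zs_k,S\setminus\{k,k+1\})$, which is again $\gamma*s_k$.
\end{proof}

Proposition~\ref{demazure-prop} and Theorem~\ref{P-thm} now read
\begin{align}
D_k[\cP_\delta]&=\begin{cases}[\cP_\delta]&\text{if }\delta*s_k\neq\delta,\\ \sum_{\gamma\neq\delta,\ \gamma*s_k=\delta}\,[\cP_\gamma]&\text{if }\delta*s_k=\delta,\end{cases}\label{DP-eq}\\
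c_w[\cP_\gamma]&=(-1)^{\ell(w)-d(\gamma)}\,\bigl|\{\epsilon\in\{\pm\}^n:\epsilon*w=\gamma\}\bigr|.\label{cP-eq}
\end{align}

\subsection{Separated rank functions}

A \emph{rank function} is a symmetric map $r:\{0,\dots,n\}^2\to\NN$ with $r(0,j)=0$ and $r(n,j)=j$, all of whose increments
\[
\sigma_i(j):=r(i,j)-r(i-1,j)
\]
lie in $\{0,1\}$. Let $Z_r\subseteq\Fl_n$ be the subscheme cut out by the minors of size $r(i,j)+1$ of $\alpha|_{E_i\times E_j}$, for all $i,j$. As a set, $Z_r$ is the union of the orbits $V_y$ with $r_y\leq r$.

\begin{definition}
An index $i$ is an \emph{opener} of $r$ if $\sigma_i(j)=0$ for some $j\geq i$. It is a \emph{closer} if $\sigma_i(j)=1$ for some $j<i$. The function $r$ is \emph{separated} if no index is both. A rank function $r'$ is \emph{subordinate} to $r$ if $r'\leq r$, each opener of $r'$ is an opener of $r$, and each closer of $r'$ is a closer of $r$.
\end{definition}

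The openers and closers of $r_z$ are the left and right ends of the cycles of $z$, so $r_z$ is separated. A function subordinate to a separated function is separated. The pointwise minimum and maximum of two functions subordinate to $r$ are again rank functions subordinate to $r$.

\begin{example}
For $n=3$, the index $2$ is both an opener and a closer of $r=\min(r_{213},r_{132})$. In terms of a Gram matrix $A$, the scheme $Z_r$ is defined by $A_{11}$ and $A_{12}^2$, so it is not reduced. This example is from \cite{Brion2001}.
\end{example}

\begin{lemma}\label{component-lem}
If $r$ is separated, then $Z_r$ is the union, as a set, of the varieties $\iX_u$ for which $r_u$ is subordinate to $r$.
\end{lemma}

\begin{proof}
For $i\leq j$ put $h(i,j)=i-r(i,j)$. Given a multiset $M$ of pairs $(a,b)$ with $1\leq a<b\leq n$, let $h_M(i,j)$ count the pairs with $a\leq i\leq j<b$. If $M$ is the set of cycles of an involution $y$, then $h_M(i,j)=i-r_y(i,j)=:h_y(i,j)$.

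Fix $y$ with $r_y\leq r$. Among the multisets with $h\leq h_M\leq h_y$, choose one that minimizes $\sum_M(b-a)$, and let $(a,b)\in M$. Suppose that $a$ is not an opener of $r$, or that $M$ contains a second pair $(a,b')$ with $b'\geq b$. In either case, for $a\leq j<b$ we have
\[
h_M(a,j)-h_M(a-1,j)>1-\sigma_a(j)=h(a,j)-h(a-1,j),
\]
so $h_M(a,j)>h(a,j)$. Replace $(a,b)$ by $(a+1,b)$, or delete it if $b=a+1$. This lowers exactly these values of $h_M$ by one, which contradicts minimality.

Similarly, suppose that $b$ is not a closer, or that there is a second pair $(a',b)$ with $a'\leq a$. For $a\leq i<b$ we then have $h_M(i,b-1)-h_M(i,b)>\sigma_b(i)=h(i,b-1)-h(i,b)$, and we could replace $(a,b)$ by $(a,b-1)$ or delete it.

So the left ends in $M$ are distinct openers and the right ends are distinct closers. As $r$ is separated, $M$ is the set of cycles of an involution $u$. Then $r_u$ is subordinate to $r$ and $V_y\subseteq\iX_u$.
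\end{proof}

Fix $1\leq k<n$. Let $r^+\geq r$ be the rank function obtained from $r$ by replacing $r(k,j)$ with $\min\{r(k-1,j)+1,\,r(k+1,j)\}$ for all $j$, and then doing the same to column $k$. It is the largest rank function that agrees with $r$ outside row and column $k$, and it satisfies
\begin{equation}\label{plus-eq}
r^+(k,j)=\min\{r^+(k-1,j)+1,\ r^+(k+1,j)\}\qquad\text{for all }j.
\end{equation}

\begin{lemma}\label{plus-lem}
Let $r$ be separated. Then $r^+$ is separated. Moreover, $Z_{r^+}$ is the scheme-theoretic preimage under $\pi_k$ of a closed subscheme $Z'$, and the map $Z_r\to Z'$ is surjective.
\end{lemma}

\begin{proof}
Write $\sigma^+_i$ for the increments of $r^+$. If $i\notin\{k,k+1\}$, then $\sigma_i^+(j)=\sigma_i(j)$ for $j\neq k$, and $\sigma_i^+(k)$ equals $\sigma_i(k-1)$ or $\sigma_i(k+1)$. The numbers $k-1,k,k+1$ are either all less than $i$ or all at least $i$. So $i$ is an opener or a closer of $r^+$ only if it is one of $r$.

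For $j\neq k$, the values $\sigma^+_k(j)$ and $\sigma^+_{k+1}(j)$ are the maximum and the minimum of $\sigma_k(j)$ and $\sigma_{k+1}(j)$. From \eqref{plus-eq} and symmetry we also get
\[
\sigma_k^+(k)\geq\sigma_{k+1}^+(k)\qquad\text{and}\qquad\sigma_k^+(k)+\sigma_{k+1}^+(k)=\sigma_k^+(k+1)+\sigma_{k+1}^+(k-1).
\]
Suppose one of $k,k+1$ is not a closer of $r$. Then $\sigma^+_{k+1}(j)=0$ for $j<k$, and the displayed relations give $\sigma_{k+1}^+(k)=0$. So $k+1$ is not a closer of $r^+$. If neither index is a closer of $r$, then $k$ is not a closer of $r^+$ either. In the same way, if one of $k,k+1$ is not an opener of $r$, then $k$ is not an opener of $r^+$, and if neither is, then $k+1$ is not one either. As $r$ is separated, one of three cases holds: neither index is a closer, neither is an opener, or one is not a closer and the other is not an opener. In each case $r^+$ is separated.

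If $r^+(k,j)=r^+(k+1,j)$, then the minors imposed at $(k,j)$ are among those imposed at $(k+1,j)$. If $r^+(k,j)=r^+(k-1,j)+1$, then by Laplace expansion they lie in the ideal of the minors imposed at $(k-1,j)$. By \eqref{plus-eq} we may therefore discard the condition at $(k,k)$, and then all other conditions in row and column $k$. The remaining equations do not involve $E_k$, and they define $Z'$.

Finally, each fiber over $Z'$ meets an orbit $V_y$ with $y(k)>y(k+1)$, and $r_y\leq r$ outside row and column $k$. For all $j$ we have
\begin{align*}
r_y(k,j)&=\max\{r_y(k-1,j),\ r_y(k+1,j)-1\},\\
r(k,j)&\geq\max\{r(k-1,j),\ r(k+1,j)-1\}.
\end{align*}
This gives $r_y(k,j)\leq r(k,j)$, first for $j\neq k$ and then for $j=k$. Hence $V_y\subseteq Z_r$.
\end{proof}

Call $r$ \emph{quadratic at $k$} if $\sigma_k(k)=0$ and $\sigma_{k+1}(k)=1$, and \emph{linear at $k$} otherwise. To explain these terms, work over an affine open subset of the base of $\pi_k$ on which the partial flag has an adapted frame $e_1,\dots,e_n$. There $E_k=E_{k-1}+\langle t_0e_k+t_1e_{k+1}\rangle$, where $[t_0:t_1]$ is the fiber coordinate. The minors imposed at $(k,k)$ are forms of degree at most two in $t_0,t_1$, and all other minors have degree at most one. When $r$ is linear at $k$, the condition at $(k,k)$ is redundant, as in the preceding proof. In that case $Z_r$ is cut out by forms of degree at most one.

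Let $r^\circ=r$ if $r$ is linear at $k$. Otherwise let $r^\circ$ be obtained from $r$ by adding one to the value at $(k,k)$. Then $r^\circ$ is a rank function that is linear at $k$ and has no new openers or closers, and $(r^\circ)^+=r^+$.

\begin{proposition}\label{reduced-prop}
If $r$ is separated, then $Z_r$ is reduced. If $r$ is also linear at $k$, then $D_k[Z_r]=[Z_{r^+}]$.
\end{proposition}

\begin{proof}
Write $\pi=\pi_k$. We first claim that
\begin{equation}\label{push-eq}
R\pi_*\cO_{Z_{r^\circ}}=\cO_{Z'}\qquad\text{provided that $Z'$ is reduced.}
\end{equation}
Locally over the base, the ideal sheaf of $Z_{r^\circ}$ is a quotient of a sum of copies of $\cO$ and $\cO(-1)$, so $R^1\pi_*$ kills it. Hence $\cO_{Z'}\to\pi_*\cO_{Z_{r^\circ}}$ is surjective. It is injective because $Z'$ is reduced and $Z_{r^\circ}\to Z'$ is surjective. Also $R^1\pi_*$ kills every quotient of $\cO_X$. This proves \eqref{push-eq}, and so the second assertion of the proposition follows from the first.

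For the first assertion, assume by descending induction that $Z_{r'}$ is reduced for all separated $r'\geq r$ with $r'\neq r$. Let $Z=Z_r$, and let $\cN$ be the nilradical of $\cO_Z$. Its support is not $X$, since $X$ is reduced. So it suffices to prove that the support is $s_k$-saturated for every $k$.

If $r^+=r$, then $Z=\pi^{-1}(Z')$ and this is clear. Otherwise $Z'$ is reduced by induction, and by Lemma~\ref{sat-lem} it is enough to show that $\pi_*\cN=0$. If $r$ is linear at $k$, then this follows from \eqref{push-eq}. Assume that $r$ is quadratic at $k$. Then $Z^\circ=Z_{r^\circ}$ is reduced by induction. Let $\cM\subseteq\cO_{Z^\circ}$ be the ideal of $Z$, and put $\rho=r(k,k)$.

Consider a maximal orbit closure $\iX_u\subseteq Z^\circ$ that is not contained in $Z$. Then $r_u(k,k)=\rho+1$, while $r_u(k-1,k)\leq\rho$ and $r_u(k+1,k)\leq\rho+1$. It follows that $u(k)\leq k<u(k+1)$. On the other hand, $k$ is an opener and $k+1$ is a closer of $r$, so $k$ is not a closer and $k+1$ is not an opener of $r^\circ$. By Lemma~\ref{component-lem}, $r_u$ is subordinate to $r^\circ$. Hence $u$ fixes both $k$ and $k+1$.

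Over any point of $\pi(V_u)$, the space $E_{k+1}$ is therefore the orthogonal sum of a nondegenerate plane and the space $E_{k-1}$, on which $\alpha$ has rank $\rho$. We conclude:
\begin{itemize}
\item[($\dagger$)] The scheme-theoretic fiber of $Z$ over each point of $\pi(V_u)$ is defined in $\PP^1$ by one nondegenerate quadratic form.
\end{itemize}

Let $C$ be the reduced union of the sets $\pi(\iX_u)$ over all such $u$. Then $\pi^{-1}(C)$ is the union of the components of $Z^\circ$ that are not contained in $Z$. The ideal $\cM$ vanishes on the other components and $Z^\circ$ is reduced, so $\cM$ embeds in $\cO_{\pi^{-1}(C)}$.

Now work over an affine open subset of the base as above. Multiply the equations of $Z$ by all monomials in $t_0,t_1$ that bring their degree to two. The resulting forms span a submodule $M\subseteq\cO_C\otimes\CC[t_0,t_1]_2$, and there is a surjection $(\pi^*M)(-2)\to\cM$. By ($\dagger$), the module $M$ has rank one at each generic point of $C$. So the surjection is injective at the generic points of $\pi^{-1}(C)$. These are the only associated points of $\pi^*M$, since $M$ is a submodule of a free $\cO_C$-module. Hence $\cM\cong(\pi^*M)(-2)$.

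It follows that $\pi_*\cM=0$ and $R^1\pi_*\cM\cong M$. Together with \eqref{push-eq}, this gives an exact sequence
\[
0\to\cO_{Z'}\to\pi_*\cO_Z\to M\to0.
\]
As $Z'$ is reduced, $\pi_*\cN$ embeds in $M$. If $\pi_*\cN\neq0$, then it maps onto the one-dimensional space $M_\eta$ for some generic point $\eta$ of $C$. Then $\cO_{Z'}\to\pi_*\cO_Z/\pi_*\cN$ is surjective near $\eta$. By ($\dagger$), the map $Z\to Z'$ is finite near $\eta$, so the target of this surjection is $\pi_*\cO_{Z_{\mathrm{red}}}$ there. Thus $Z_{\mathrm{red}}\to Z'$ is a closed immersion over a neighborhood of $\eta$. This is impossible, since the fibers in ($\dagger$) have two points. Hence $\pi_*\cN=0$.
\end{proof}

In particular $Z_{r_z}=\iX_z$ as schemes.

\subsection{The Grothendieck expansion}

Call $z\in I_n$ \emph{terminal} if $z=(1,n)(2,n-1)\cdots(q,n+1-q)$ for some $0\leq q\leq n/2$. In this case $\iX_z$ consists of the flags with $E_{n-i}=E_i^\perp$ for $i\leq q$. It is the preimage of a closed orbit in a partial flag variety, so it is smooth.

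\begin{lemma}\label{step-lem}
If $z$ is not terminal, then there is an index $k$ with $z(k)<z(k+1)$ such that $z$ does not fix both $k$ and $k+1$. For any such $k$, the function $r=(r_{s_kzs_k})^\circ$ is separated and linear at $k$, and it satisfies $r^+=r_z\neq r$.
\end{lemma}

\begin{proof}
If there is no such $k$, then $z(i)-i$ is weakly decreasing in $i$. So the openers come first, then the fixed points, and then the closers. Since $z$ is decreasing on the openers, it is terminal.

Given $k$, the functions $r$ and $r_z$ agree outside row and column $k$, and $r_z^+=r_z$ because $z(k)<z(k+1)$. Thus $r^+=r_z$. There is some $j\neq k$ with $z(k)\leq j<z(k+1)$, and for this $j$ one has $r(k,j)=r_z(k,j)-1$.
\end{proof}

\begin{lemma}\label{normal-lem}
If every opener of $r_z$ is less than every closer, then $[\iX_z]=[\cP_{\gamma_z}]$ and $\iX_z$ is normal. The hypothesis holds when $z$ is vexillary.
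\end{lemma}

\begin{proof}
We use descending induction on $\ellhat(z)$, the terminal case being clear. Otherwise choose $k$ as in Lemma~\ref{step-lem} and put $z'=s_kzs_k$. It is impossible that $k$ is an opener and $k+1$ a closer, because $z(k)<z(k+1)$. The reverse arrangement is excluded by hypothesis. Hence $z'$ also satisfies the hypothesis, and $r_{z'}$ is linear at $k$. By Proposition~\ref{reduced-prop}, induction, and \eqref{DP-eq},
\[
[\iX_z]=D_k[\iX_{z'}]=D_k[\cP_{\gamma_{z'}}]=[\cP_{\gamma_z}].
\]
The cokernel of the inclusion $\cO_{\iX_z}\to\cP_{\gamma_z}$ thus has Hilbert polynomial zero, so $\iX_z$ is normal. Finally, a closer followed later by an opener gives two cycles that form a $2143$ pattern.
\end{proof}

For a rank function $r$ and a clan $\gamma$ of length $n$, define
\[
\mu(r,\gamma)=\sum_{y\in I_n,\ r_y\leq r,\ \gamma_y\leq\gamma}(-1)^{\ellhat(y)}.
\]

\begin{lemma}\label{mu-lem}
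If $r$ is separated and linear at $k$, then $\mu(r^+,\gamma)=\mu(r,\gamma)-\mu(r,\gamma*s_k)$.
\end{lemma}

\begin{proof}
We compare the contributions of each $k$-pair $\{y,y'\}$, where $y'=y*s_k$. Note that $\gamma_{y'}=\gamma_y*s_k$. By Lemma~\ref{plus-lem}, either neither orbit lies in $Z_{r^+}$, or both do and $V_{y'}\subseteq Z_r$. Only the second case contributes.

Suppose that $V_y\subseteq Z_r$ as well. The pair then contributes equally to $\mu(r^+,\gamma)$ and $\mu(r,\gamma)$. It contributes zero to $\mu(r,\gamma*s_k)$, because by \eqref{lift-eq} the conditions $\gamma_y\leq\gamma*s_k$ and $\gamma_{y'}\leq\gamma*s_k$ are equivalent.

Suppose that $V_y\not\subseteq Z_r$. The fibers of $Z_r\to Z'$ are linear subspaces of $\PP^1$, so $V_{y'}$ cannot meet a fiber in two points. Hence $y$ does not fix both $k$ and $k+1$. Then $\gamma_y\leq\gamma_{y'}$ are the only clans $\delta$ with $\delta*s_k=\gamma_{y'}$. By \eqref{lift-eq}, we have $\gamma_{y'}\leq\gamma*s_k$ if and only if $\gamma_y\leq\gamma$. So the term of $y'$ in $-\mu(r,\gamma*s_k)$ equals the term of $y$ in $\mu(r^+,\gamma)$. The terms of $y'$ in $\mu(r,\gamma)$ and $\mu(r^+,\gamma)$ also agree.
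\end{proof}

To obtain stability at the same time as the expansion, we add fixed points at both ends. Fix $m,m'\geq0$ and put $N=m+n+m'$. For $z\in I_n$ let $\tilde z=1^m\times z\times1^{m'}\in I_N$. If $\gamma$ is the clan corresponding to $(z,S)$, let $\tilde\gamma$ be the clan corresponding to $(\tilde z,m+S)$. Thus $\tilde\gamma$ has the sign $(-1)^{i-1}$ in each position $i$ outside the \emph{window} $\{m+1,\dots,m+n\}$. Inside the window it is $\gamma$ with all signs multiplied by $(-1)^m$.

For a rank function $r$, put $\tilde r(i,j)=m+r(i-m,j-m)$ if $m\leq i,j\leq m+n$, and $\tilde r(i,j)=\min(i,j)$ otherwise. The openers and closers of $\tilde r$ are those of $r$ shifted by $m$.

\begin{theorem}\label{comparison-thm}
If $r$ is separated, then in $K(\Fl_N)$ one has
\[
[Z_{\tilde r}]=\sum_\gamma(-1)^{d(\gamma)}\mu(r,\gamma)\,[\cP_{\tilde\gamma}],
\]
where the sum is over the clans of length $n$.
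\end{theorem}

\begin{proof}
Call the right side $\Phi(r)$. We use ascending induction on $\sum_{i,j}r(i,j)$, and there are three cases.

\emph{Case 1: $r=r_z$ with $z$ terminal, having $q$ cycles.} Suppose $\mu(r,\gamma)\neq0$, and let $u$ be the involution underlying $\gamma$. Then $u\geq z$, so $u$ agrees with $z$ outside $\{q+1,\dots,n-q\}$. For $q<k<n-q$, the function $r$ is linear at $k$ and $r^+=r$, so Lemma~\ref{mu-lem} gives $\mu(r,\gamma*s_k)=0$. Hence $\gamma*s_k\neq\gamma$, and therefore $u(k)<u(k+1)$. It follows that $u=z$.

Only $y=z$ can now contribute to $\mu(r,\gamma)$. Comparable clans on the same involution are equal, since $\gamma^+(i)+\gamma^-(i)=r_u(i,i)$. Thus $\gamma=\gamma_z$ and $\Phi(r)=[\cP_{\gamma_{\tilde z}}]$. This equals $[\iX_{\tilde z}]$ by Lemma~\ref{normal-lem}.

\emph{Case 2: $r=r_z$ with $z$ not terminal.} Lemma~\ref{step-lem} gives an index $k$ and a separated function $r_1\neq r$ that is linear at $k$ and has $r_1^+=r$. By Proposition~\ref{reduced-prop} for $\Fl_N$ and induction,
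\[
[Z_{\tilde r}]=D_{m+k}[Z_{\tilde r_1}]=D_{m+k}\Phi(r_1).
\]
By \eqref{DP-eq}, the last expression equals
\[
\sum_{\gamma*s_k\neq\gamma}(-1)^{d(\gamma)}\bigl(\mu(r_1,\gamma)-\mu(r_1,\gamma*s_k)\bigr)[\cP_{\tilde\gamma}].
\]
The omitted terms are zero, so this is $\Phi(r)$ by Lemma~\ref{mu-lem}.

\emph{Case 3: $r$ is not of the form $r_z$.} The integers $\sigma_i(j)-\sigma_i(j-1)$ form a symmetric matrix with row sums one. It is not a permutation matrix, so one of its entries is negative. That is, for some $i,j$,
\[
r(i-1,j-1)+r(i,j)<r(i-1,j)+r(i,j-1).
\]
Every $r_u$ satisfies the opposite weak inequality. So each $r_u$ subordinate to $r$ is strictly less than $r$ at $(i-1,j)$ or at $(i,j-1)$. Let $r_1$ and $r_2$ be the pointwise maxima of the subordinate functions $r_u$ of the first and of the second kind. At least one kind occurs, by Lemma~\ref{component-lem}, since $Z_r$ contains the closed orbit. If only one occurs, use it for both $r_1$ and $r_2$. Put $r_3=\min(r_1,r_2)$.

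All three functions are subordinate to $r$ and different from $r$. Lemma~\ref{component-lem} gives $Z_r=Z_{r_1}\cup Z_{r_2}$ and $Z_{\tilde r}=Z_{\tilde r_1}\cup Z_{\tilde r_2}$ as sets. By definition $Z_{\tilde r_3}=Z_{\tilde r_1}\cap Z_{\tilde r_2}$ as schemes. All of these schemes are reduced by Proposition~\ref{reduced-prop}, so
\[
[Z_{\tilde r}]=[Z_{\tilde r_1}]+[Z_{\tilde r_2}]-[Z_{\tilde r_3}].
\]
Since $\mu(r,\gamma)$ is a sum over the orbits in $Z_r$, we also have $\Phi(r)=\Phi(r_1)+\Phi(r_2)-\Phi(r_3)$. Induction completes the proof.
\end{proof}

Combining the theorem with \eqref{gc-eq} and \eqref{cP-eq} gives, for $z\in I_n$ and $w\in S_N$,
\begin{equation}\label{padded-eq}
g_{\tilde z}(w)=(-1)^{\ellhat(z)}\sum_\gamma\mu(r_z,\gamma)\,\bigl|\{\epsilon\in\{\pm\}^N:\epsilon*w=\tilde\gamma\}\bigr|.
\end{equation}

\begin{lemma}\label{window-lem}
If $\epsilon*w=\tilde\gamma$, then $\epsilon$ agrees with $\tilde\gamma$ outside the window, and $w$ lies in the subgroup generated by the $s_k$ with $m\leq k\leq m+n$.
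\end{lemma}

\begin{proof}
Apply a reduced word for $w$ to $\epsilon$ one letter at a time. The underlying involutions increase weakly in Bruhat order, so they all fix every position outside the window. A letter $s_k$ that changes the clan creates a descent at $k$, and so has $m<k<m+n$. The signs outside the window therefore never change. They alternate, so a letter $s_k$ with $k<m$ or $k>m+n$ would change the clan. Hence no such letter occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm2}]
Equation \eqref{general-eq} is \eqref{padded-eq} with $m=m'=0$. Taking $m=0$ and $m'$ large, Lemma~\ref{window-lem} shows that $g_z$ vanishes outside $S_{n+1}$. If $\iX_z$ is normal, then $[\iX_z]=[\cP_{\gamma_z}]$, and \eqref{normal-eq} follows from \eqref{gc-eq} and \eqref{cP-eq}. Lemma~\ref{normal-lem} covers the vexillary case.
\end{proof}

\begin{example}
Take $z=321\times1\in I_4$, so that $\gamma_z=1{+}1{-}$. The solutions of $\epsilon*w=\gamma_z$ are:
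\[
\begin{array}{l|l}
w&\epsilon\\\hline
s_1s_2&{+}{-}{+}{-},\quad{-}{+}{+}{-}\\
s_2s_1&{+}{-}{+}{-},\quad{+}{+}{-}{-}\\
s_1s_2s_1&{+}{-}{+}{-},\quad{-}{+}{+}{-},\quad{+}{+}{-}{-}\\
s_3s_2s_1&{+}{+}{-}{-}\\
s_3s_1s_2s_1&{+}{+}{-}{-}
\end{array}
\]
Hence $\iG_{321}=2\fkG_{231}+2\fkG_{312}+3\beta\fkG_{321}+\beta\fkG_{4123}+\beta^2\fkG_{4213}$, which matches the value computed in \cite{MW}.
\end{example}

\section{Stable limits and positivity}\label{stable-sect}

We now prove the last two theorems of the introduction. Put $x\oplus y=x+y+\beta xy$ and $\ominus x=-x/(1+\beta x)$.

\subsection{Stable limits}

We use the following basis theorem.

\begin{theorem}[{Ikeda and Naruse \cite[\S3]{IN}}]\label{IN-thm}
Let $k\geq2$. The polynomials $\GQ_\lambda(x_1,\dots,x_k)$, for strict partitions $\lambda$ with at most $k$ parts, are a $\ZZ[\beta]$-basis of the ring of symmetric polynomials $f\in\ZZ[\beta][x_1,\dots,x_k]$ with the following two properties:
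\begin{itemize}
\item[(a)] $f(t,\ominus t,x_3,\dots,x_k)$ does not depend on $t$;
\item[(b)] $f(t,x_2,\dots,x_k)-f(0,x_2,\dots,x_k)$ is divisible by $t\oplus t$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main-thm3}]
Let $m,m'\geq1$. By \eqref{padded-eq} and Lemma~\ref{window-lem}, we have $g_{\tilde z}(w)=0$ unless $w=1^{m-1}\times u\times1^{m'-1}$ for some $u\in S_{n+2}$. Given a solution of $\epsilon*w=\tilde\gamma$, delete the first $m-1$ and the last $m'-1$ entries and multiply all signs by $(-1)^{m-1}$. This is a bijection onto the solutions for $u$ with $m=m'=1$. Hence $g_{\tilde z}(w)=g_{1\times z}(u)$, which proves the formulas for $\iG_{1^m\times z}$ and $\GO_z$. By the corresponding property of $G_u$ \cite{FK}, it follows that
\[
\GO_z(x_1,\dots,x_k)=\iG_{1^m\times z}(x_1,\dots,x_k,0,0,\dots)\qquad\text{for all large }m.
\]

We next check (a) and (b). Let $y$ be any involution and let $j\in\{1,2\}$. Let $\Omega$ be the open set of symmetric matrices whose upper left $j\times j$ block is invertible. Taking the Schur complement of this block is a smooth $T$-equivariant map on $\Omega$, and the preimage of $\iMX_y$ is $\iMX_{1^j\times y}\cap\Omega$. So the Laurent polynomial
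\[
[\iMX_{1^j\times y}](a_1,a_2,\dots)-[\iMX_y](a_{j+1},a_{j+2},\dots)
\]
maps to zero in $K_T(\Omega)$. It therefore vanishes on the stabilizer in $T$ of any point of $\Omega$.

For $j=1$, use a matrix whose only nonzero entry is in position $(1,1)$. Its stabilizer is defined by $a_1^2=1$. For $j=2$, use a matrix supported in positions $(1,2)$ and $(2,1)$. Its stabilizer is defined by $a_1a_2=1$. Since $a_ia_l-1=\beta(x_i\oplus x_l)$ and $\beta$ is coprime to $x_i\oplus x_l$, we obtain
\begin{align*}
\iG_{1\times y}(x_1,x_2,\dots)&\equiv\iG_y(x_2,x_3,\dots)\pmod{x_1\oplus x_1},\\
\iG_{1^2\times y}(x_1,x_2,\dots)&\equiv\iG_y(x_3,x_4,\dots)\pmod{x_1\oplus x_2}.
\end{align*}
Taking $y=1^m\times z$ with $m$ large shows that $\GO_z(x_1,\dots,x_k)$ satisfies (a) and (b) for every $k$. Thus $\GO_z=\sum_\lambda b_\lambda\GQ_\lambda$ with $b_\lambda\in\ZZ[\beta]$, where only finitely many terms have at most $k$ parts, for each $k$.

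It remains to bound $\lambda_1$. In the Fomin--Kirillov formula for $G_u$ \cite{FK}, the letters assigned to any one variable are distinct. So for $u\in S_{n+2}$, the degree of $G_u$ in $x_1$ is at most $n+1$, and the same holds for $\GO_z$.

In the shifted set-valued tableaux that generate $\GQ_\lambda$ \cite{IN}, the entry $1$ occurs only in the first row, and $1'$ occurs only in the first box. So for $\lambda\neq\varnothing$, the degree of $\GQ_\lambda$ in $x_1$ is $\lambda_1+1$. The coefficient of $x_1^{\lambda_1+1}$ has lowest degree term $\beta Q_{(\lambda_2,\lambda_3,\dots)}(x_2,x_3,\dots)$. For fixed $\lambda_1$, and $\lambda$ with at most $k$ parts, these coefficients remain linearly independent in the variables $x_2,\dots,x_k$. The terms of $\GO_z(x_1,\dots,x_k)$ with largest $\lambda_1$ thus cannot cancel in top degree. Hence $\lambda_1\leq n$ whenever $b_\lambda\neq0$.
\end{proof}

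\subsection{Negative coefficients}

\begin{proof}[Proof of Theorem~\ref{main-thm4}]
The involution $z=351624=(1,3)(2,5)(4,6)$ has $\ellhat(z)=5$ and reduced word $s_2s_4s_1s_3s_5s_2s_4$. The operation $*$ preserves $\gamma^+(n)$, and comparable clans have the same value of $\gamma^+(n)$. So only the twenty sequences $\epsilon$ with three plus signs can contribute to \eqref{general-eq}. Applying the reduced word gives:
\[
\begin{array}{l|l|l}
\text{condition on }\epsilon&\epsilon*z&\text{number of }\epsilon\\\hline
\epsilon_2\neq\epsilon_3,\ \epsilon_4\neq\epsilon_5&12{+}{-}12\ \text{ or }\ 12{-}{+}12&4\text{ each}\\
\epsilon_2\neq\epsilon_3,\ \epsilon_4=\epsilon_5&122313&4\\
\epsilon_2=\epsilon_3,\ \epsilon_4\neq\epsilon_5&121332&4\\
\epsilon_1\neq\epsilon_2=\epsilon_3,\ \epsilon_4=\epsilon_5&121323&2\\
\epsilon_1=\epsilon_2=\epsilon_3&{+}1{+}{-}1{-}\ \text{ or }\ {-}1{-}{+}1{+}&1\text{ each}
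\end{array}
\]
All of the underlying involutions are at most $563412$. The involutions $y$ with $z\leq y\leq563412$ are $z$, $532614$, $361542$, and $563412$, with $\ellhat(y)=5,6,6,7$. Their clans $\gamma_y$ are $121323$, $122313$, $121332$, and $12{+}{-}12$. The first three of these have $\gamma^+=\gamma^-=(0,0,1,1,2,3)$, so they lie below both clans in the first row of the table. The fourth does not lie below $12{-}{+}12$. Therefore
\[
g_z(z)=18-12-12+4=-2.
\]

For the second claim we compute $\GO_z(x_1,x_2)$. Let $m\geq2$, and write a symmetric matrix of size $m+6$ as $\left[\begin{smallmatrix}A&M\\M^{\mathrm T}&C\end{smallmatrix}\right]$, where $A$ is $2\times2$ and $M$ has columns $v_3,\dots,v_{m+6}\in\CC^2$. The variety $\iMX_{1^m\times z}$ is stable under the invertible lower triangular matrices acting on the last $m+4$ coordinates. The orbit of $C=I$ under this group is open, so the variety is flat over this orbit with reduced fibers. Setting $a_i=1$ for $i>2$ in its class therefore gives the class of the reduced fiber over $C=I$.

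By \cite[Proposition 2.16]{MP}, the variety is defined as a set by three conditions. Its upper left corners of sizes $(m+2)\times(m+2)$, $(m+4)\times(m+2)$, and $(m+4)\times(m+4)$ must have ranks at most $m$, $m+1$, and $m+2$. When $C=I$, the first and third conditions say that
\[
A=\sum_{i=3}^{m+2}v_iv_i^{\mathrm T}\qquad\text{and}\qquad v_{m+4}=\pm\sqrt{-1}\,v_{m+3},
\]
and these imply the second condition. The equation on the right describes two planes in $\CC^4$ that meet transversally at the origin. With $e=(1-a_1)(1-a_2)$, the class of the fiber is thus $(1-a_1^2)(1-a_1a_2)(1-a_2^2)(2e-e^2)$. Hence
\[
\GO_z(x_1,x_2)=(x_1\oplus x_1)(x_1\oplus x_2)(x_2\oplus x_2)\bigl(2x_1x_2-\beta^2x_1^2x_2^2\bigr).
\]
The coefficient of $x_1^5x_2^5$ is $-\beta^5$, whereas every $\GQ_\lambda$ has coefficients in $\NN[\beta]$.
\end{proof}

\section{Open problems}\label{open-sect}

For a general spherical subgroup, Theorem~\ref{main-thm1} computes the class of the normalization. We have found the correction for non-normal closures only for $\Or_n\subset\GL_n$.

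\begin{problem}
Find the Schubert expansion of $[\overline V]$ for the non-normal orbit closures of other spherical subgroups, beginning with the symmetric subgroups in types B, C, and D.
\end{problem}

Formula \eqref{general-eq} must involve signs, by Theorem~\ref{main-thm4}, but many of its terms cancel.

\begin{problem}
Give a cancellation-free formula for $\mu(r_z,\gamma)$, and characterize the involutions $z$ with $g_z\geq0$.
\end{problem}

Theorem~\ref{main-thm3} makes the expansion of $\GO_z$ in the functions $G_u$ explicit. For the expansion in the functions $\GQ_\lambda$, it only bounds the terms that occur.

\begin{problem}
Find a combinatorial rule for the coefficient of $\GQ_\lambda$ in $\GO_z$.
\end{problem}

\end{document}
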